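# Weak well-posedness for the Langevin equation with measurable diffusion coefficient: counterexamples and a sharp result

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that uniqueness in law fails for the Langevin equation $dX=V\,dt$, $dV=\sigma\,dB$, with a scalar measurable coefficient bounded above and away from zero. It fails in dimension one for $\sigma=\sigma(t,x)$ and for $\sigma=\sigma(x,v)$, and in dimension two for $\sigma=\sigma(x)$. For autonomous coefficients in dimension one we find the sharp Sobolev thresholds. Uniqueness holds if $\partial_x\sigma\in L^{4/3}$ or $\partial_v\sigma\in L^4$, and it can fail below these exponents.

The counterexamples repeat at every scale a competition between a singular drift and the noise. The uniqueness result rests on an estimate of order greater than $1/3$ in the position variable for the associated PDE.

## 1. Introduction

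Let $d\ge1$, let $B$ be a $d$-dimensional Brownian motion, and let $\sigma$ be a scalar Borel function, bounded above and away from zero. We study the system in $\mathbb R^d\times\mathbb R^d$

$$dX_t=V_t\,dt,\qquad dV_t=\sigma(t,X_t,V_t)\,dB_t. \tag{1.1}$$

Weak solutions are known to exist, and our aim is to decide whether they are unique in law. We show that they need not be, even in the lowest dimension and even when $\sigma$ does not depend on the velocity. For autonomous coefficients in dimension one, we then determine how much Sobolev regularity restores uniqueness.

**Mathematical background.** For non-degenerate equations, continuity of the diffusion matrix gives weak uniqueness [SV]. Measurability is enough in dimension one, and in dimension two for autonomous coefficients [Kr1], [SV, Section 7.3]. Nadirashvili [Na] showed that it is not enough in dimension three; see also Safonov [Sa].

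For (1.1), weak uniqueness with continuous $\sigma$ follows from the works of Priola [Pr], Menozzi [Me] and Zhang [Zha]. Dong and Yastrzhembskiy [DY] obtained $L^p$ estimates for coefficients with vanishing mean oscillation in $(x,v)$. Singular drifts in the degenerate component were treated by Chaudru de Raynal [CdR] and by Chaudru de Raynal and Menozzi [CM].

The theory for measurable coefficients is recent. Zhu [Zhu] proved Hölder estimates for the stationary equation with $d=1$. Hao and Zhang [HZ] proved a Krylov estimate, a Harnack inequality and weak existence in every dimension. Aleksandrov estimates were obtained in [LMM, LMMNSZ].

These works do not settle uniqueness. For $d\ge3$ and matrix coefficients, Nadirashvili's example can be placed in the velocity variable. To our knowledge, no counterexample was known for $d\le2$, nor in any dimension for a coefficient independent of $v$. There were reasons to expect uniqueness in both cases. For $d=1$, the autonomous system is a planar diffusion driven by a single Brownian motion. For $\sigma=\sigma(t,x)$, the Fokker–Planck equation

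$$\partial_tm+v\cdot\nabla_xm=\tfrac12\operatorname{div}_v(\sigma^2\nabla_vm) \tag{1.2}$$

is in divergence form, and its energy solutions enjoy the regularity theory of [GIMV].

**Strategy of proof.** We start from the idea of [CdR]. For $d=1$ and $\sigma=\sigma(x,v)$, a time change turns (1.1) into

$$dX_t=b(X_t,W_t)\,dt,\qquad b=v/\sigma^2,$$

where $W$ is a Brownian motion. In time $r^2$ the noise moves the velocity by $r$ and the position by $r^3$. A perturbation of $b$ therefore competes with the noise when it has size $r$ over a length $r^3$. This is the origin of the threshold $1/3$ in [CdR]. Below the threshold, a Peano drift carries the solution to the right with probability at least $3/4$, and a symmetry then contradicts uniqueness.

A discontinuous $\sigma$ produces perturbations of exactly the critical size. The noise then wins with a fixed positive probability at each scale, so the argument of [CdR] does not apply directly. We place a Peano alternative at every scale, and let each scale correct the errors of the next smaller one. A bias inserted at an arbitrarily small scale then survives up to scale one.

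When $\sigma$ does not depend on $v$, we use the same scaling in frames that follow the free flow. The property passed from scale to scale is now the ability to compress phase space, which smooth coefficients cannot do.

Iterating a construction over scales to defeat uniqueness goes back to [Na, Sa]; see [HR] for a recent result on pathwise non-uniqueness. Building a reliable device from unreliable copies is an idea of von Neumann [vN].

**Minimal regularity for uniqueness.** For autonomous coefficients in dimension one, uniqueness can only be lost on the axis $\{v=0\}$. The solution visits the strip $\{|v|\le r\}$ about $1/r$ times, and affine functions of $v$ are harmonic for every $\sigma$. It is therefore enough that solutions of the PDE be affine in $v$ up to an error $o(r)$ on boxes of size $r^3\times r$. In the position variable, this is again regularity beyond $1/3$. As in [CdR], we obtain it by comparison with a frozen system, here through the iteration of Caffarelli [Ca].

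**Organization of this paper.** Section 2 states the results. Section 3 states the PDE estimate and deduces uniqueness from it. The counterexamples are constructed in Section 4, and the PDE estimate is proved in Section 5.

## 2. Notations, assumptions and main results

**Notations.** We write $z=(x,v)$ and $Z=(X,V)$. For $d=1$ we set
$$Q_r(x_0)=[x_0-r^3,x_0+r^3]\times[-r,r],\qquad Q_r=Q_r(0).$$
The dilations $(t,x,v)\mapsto(r^2t,r^3x,rv)$ and the Galilean maps $(t,x,v)\mapsto(t,x-y-ut,v-u)$ preserve the form of (1.1) and the bounds on $\sigma$. Lebesgue measure is denoted by $|\cdot|$. Constants $c,C$ may change from line to line.

**Assumptions (H).**

**(H1) Ellipticity.** The function $\sigma$ is Borel and positive, and $\Lambda^{-1}\le\sigma^2\le\Lambda$ for some $\Lambda\ge1$.

**(H2) Product structure near the axis.** Here $d=1$ and $\sigma=\sigma(x,v)$. Put $\mu=\sigma^{-2}$ and
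$$\operatorname{osc}_\mu(x_0,r)=\inf_{\alpha,\beta}\ r^{-4}\int_{Q_r(x_0)}|\mu(x,v)-\alpha(x)\beta(v)|\,dx\,dv,$$
where $\alpha,\beta:\mathbb R\to[\Lambda^{-1},\Lambda]$ are Borel. We assume that $\operatorname{osc}_\mu(x_0,r)\to0$ as $r\to0$, locally uniformly in $x_0$.

**Theorem 2.1.** *In each of the following cases there is a scalar $\sigma$ satisfying (H1) for which (1.1) has two weak solutions with the same deterministic starting point and different laws:*

- *(a) $d\ge1$ and $\sigma=\sigma(t,x)$, smooth outside a closed null set of times;*
- *(b) $d\ge2$ and $\sigma=\sigma(x)$;*
- *(c) $d\ge1$ and $\sigma=\sigma(x,v)$.*

*In case (c) with $d=1$, fix any $p\in[1,4/3)$. Then $\sigma$ can be chosen constant outside a compact set, smooth outside a compact subset of the axis of arbitrarily small Hausdorff dimension, and such that*
$$\partial_x\sigma\in L^p(\mathbb R^2),\qquad\partial_v\sigma\in L^{3p}(\mathbb R^2).$$
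*For this $\sigma$, uniqueness in law fails from every starting point.*

**Theorem 2.2.** *Under (H1) and (H2), system (1.1) has a unique weak solution from every starting point. Assumption (H2) holds in each of the following cases:*

- *$\sigma$ is continuous in one of its two variables, locally uniformly in the other;*
- *$\partial_x\sigma\in L^{4/3}_{\rm loc}$;*
- *$\partial_v\sigma\in L^4_{\rm loc}$.*

The exponents $4/3$ and $4$ are thus sharp. Moreover, uniqueness holds for all elliptic measurable coefficients $\sigma(x)$ if and only if $d=1$. Our examples have a large ellipticity ratio, which we do not try to optimize.

## 3. PDE result and proof of Theorem 2.2

Let $d=1$ and $\sigma=\sigma(x,v)$. The time change with clock $\int_0^t\sigma^2(Z_s)\,ds$ is a bijection between the laws of the solutions of (1.1) and those of

$$dX_t=W_t\,\mu(X_t,W_t)\,dt, \tag{3.1}$$

where $W$ is a Brownian motion started from $v$, in a filtration to which $X$ is adapted [SV, Section 6.5]. When dealing with (3.1) we write $Z=(X,W)$.

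Call $u$ a *solution with source $h$* if
$$u(z)=\mathbb E_z\Big[u(Z_\tau)+\int_0^\tau h(Z_t)\,dt\Big] \tag{3.2}$$
for all stopping times $\tau$ not exceeding the exit time from a compact subset of the domain considered. This is the probabilistic form of the PDE $v\mu\,\partial_xu+\frac12\partial_v^2u=-h$.

In a strip $\kappa<|v|<1/\kappa$, the process $X$ is monotone, with speed bounded above and below. With $X$ as a clock, $W$ solves a one-dimensional equation with a measurable, time-dependent, uniformly elliptic coefficient. Three classical results therefore apply in such a strip, with constants depending on $\Lambda$ and $\kappa$.

- **(K1)** Weak existence and uniqueness hold up to the exit time $\tau$ from the strip [Kr1], [SV, Exercises 7.3.2–7.3.3].
- **(K2)** For every Borel set $A$, $\ \mathbb E\int_0^{\tau\wedge T}\mathbf 1_A(Z_t)\,dt\le C_T|A|^{1/2}$ [Kr2, Chapter 2].
- **(K3)** Let $R'\Subset R$ be rectangles in the strip. A bounded solution in $R$ with bounded source satisfies $\|u\|_{C^\nu(R')}\le C(\|u\|_{L^\infty(R)}+\|h\|_\infty)$ for some $\nu\in(0,1/2)$ [KS]. The constants are unchanged when the rectangles are translated in $x$.

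Suppose that (3.1) is well posed, so that its solutions form a strong Markov family. For $\lambda>0$ and bounded Borel $f$, set
$$u(z)=\mathbb E_z\int_0^\infty e^{-\lambda t}f(Z_t)\,dt. \tag{3.3}$$
Then (3.2) holds for all integrable stopping times, with $h=f-\lambda u$ and $\|h\|_\infty\le2\|f\|_\infty$. Define
$$\omega(r)=\sup_{x_0}\ \min_{\ell\text{ affine}}\ \sup_{Q_r(x_0)}|u(x,v)-\ell(v)|.$$
The function $\omega$ is nondecreasing. Comparing adjacent boxes, we find for every $x_0$ and $r$ an affine $\ell$ such that
$$|u(x,v)-\ell(v)|\le3\,\omega(r)\big(1+r^{-3}|x-x_0|\big),\qquad x\in\mathbb R,\ |v|\le r. \tag{3.4}$$

**Theorem 3.1.** *There are $\eta_0>0$ and $L\ge1$, depending only on $\Lambda$, with the following property. Assume that (3.1) is well posed and that $\operatorname{osc}_\mu(x_0,Lr)\le\eta_0$ for all $x_0\in\mathbb R$ and $r\in[r_1,r_0]$. Then*
$$\omega(r)\le Cr^{3/2},\qquad r\in[r_1,r_0],$$
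*where $C$ depends only on $\Lambda,\lambda,r_0$ and $\|f\|_\infty$.*

The proof is given in Section 5.

*Proof of Theorem 2.2.* We first check the listed cases. The continuous case is immediate. Approximating $\mu$ on $Q_r(x_0)$ by its average in $x$, or in $v$, and using the Poincaré and Hölder inequalities, we get
$$\operatorname{osc}_\mu(x_0,r)\le C\min\big(\|\partial_x\mu\|_{L^{4/3}(Q_r(x_0))},\ \|\partial_v\mu\|_{L^4(Q_r(x_0))}\big).$$
This covers the other two cases.

Existence under (H1) is known [HZ], so we turn to uniqueness. Replace $\mu(x,v)$ by $\mu(\pi(x),v)$, where $\pi$ is the $4R$-periodic sawtooth function equal to the identity on $[-R,R]$. The new oscillation at $(x_0,r)$ is at most $2\operatorname{osc}_\mu(\pi(x_0),r)$. By localization [SV, Theorem 10.1.1], we may thus assume that (H2) holds uniformly in $x_0$.

For small $s>0$, let $\mu_s=1$ on $\{|v|\le s\}$ and $\mu_s=\mu$ elsewhere. The equation with coefficient $\mu_s$ is well posed, by (K1) and localization [SV, Theorem 6.6.1]. Let $u_s$ be its resolvent (3.3), with $f$ bounded and continuous. We have
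$$\operatorname{osc}_{\mu_s}(x_0,Lr)\le\operatorname{osc}_\mu(x_0,Lr)+4\Lambda s/(Lr).$$
Hence Theorem 3.1 applies with $r_0$ independent of $s$ and $r_1=Cs\ge2s$. For $u_s$ it gives $\omega(2s)\le Cs^{3/2}$.

Let $Z$ be any solution of (3.1) with coefficient $\mu$, started from $z$. Set $\zeta_0'=0$ and
$$\zeta_j=\inf\{t\ge\zeta'_{j-1}:|W_t|\le s\},\qquad\zeta_j'=\inf\{t\ge\zeta_j:|W_t|=2s\},$$
$$M_t=e^{-\lambda t}u_s(Z_t)+\int_0^te^{-\lambda t'}f(Z_{t'})\,dt'.$$
On $[\zeta'_{j-1},\zeta_j]$, by local uniqueness, $Z$ evolves as the process with coefficient $\mu_s$. Therefore $\mathbb E[M_{\zeta_j}-M_{\zeta'_{j-1}}]=0$.

The interval $[\zeta_j,\zeta_j']$ has conditional mean length at most $4s^2$, and the displacement of $X$ on it has conditional mean at most $8\Lambda s^3$. Apply (3.4) with $r=2s$ and $x_0=X_{\zeta_j}$. Since $\ell(W)$ is a martingale,
$$\big|\mathbb E[M_{\zeta_j'}-M_{\zeta_j}\mid\mathcal F_{\zeta_j}]\big|\le Ce^{-\lambda\zeta_j}\big(\omega(2s)+s^2\big).$$
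Finally, $\mathbb E[e^{-\lambda(\zeta_{j+1}-\zeta_j')}\mid\mathcal F_{\zeta'_j}]=e^{-s\sqrt{2\lambda}}$, so $\sum_j\mathbb Ee^{-\lambda\zeta_j}\le C/s$. Summing over $j$,
$$\Big|\mathbb E\int_0^\infty e^{-\lambda t}f(Z_t)\,dt-u_s(z)\Big|\le Cs^{1/2}.$$
The function $u_s$ does not depend on the chosen solution. Letting $s\to0$, we see that all solutions from $z$ have the same time marginals. As $z$ is arbitrary, uniqueness in law follows from [SV, Theorem 6.2.3]. ∎

## 4. Counterexamples

It is enough to prove (a) and (c) for $d=1$, and (b) for $d=2$. Further coordinates can be driven by independent Brownian motions, with $\sigma$ not depending on them. The two subsections below are independent, and each has its own notation.

### 4.1 The autonomous case

We construct a continuous drift $b=v\mu$ for (3.1), satisfying $b(-x,-v)=-b(x,v)$.

**Parameters.** Choose $J$ so large that a binomial $(J,1/3)$ variable is at most $4$ with probability at most $1/(8J^2)$. Set
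$$q=\frac1{2J^2},\qquad0<\rho\le\frac q{16(J+1)},\qquad\delta=\rho^3,\qquad\varepsilon=\frac{q\delta^2}{32},\qquad\mathcal C=\{-3,-1,1,3\}.$$
Let $\psi,\phi_0,\phi$ be smooth functions with values in $[0,1]$ such that
$$\{\psi>0\}=(1,2),\qquad\{\phi_0>0\}=(-4,6),\qquad\{\phi>0\}=(-4,6)\setminus\bigcup_{c\in\mathcal C}[c,c+\delta/2].$$
Choose $s_0$ so that, in time $s_0$, the flow of $\phi_0$ carries $-1$ beyond $2$, and the flow of $\phi$ carries $c+\delta$ beyond $c+2-\delta/2$ for each $c\in\mathcal C$.

Let $W$ start from $v\in[-2,2]$. Define
$$\tau=\inf\{t:|W_t|=1/\rho\},\qquad S_1=\inf\{t:|W_t|\le2\rho\},$$
$$T_j=\inf\{t\ge S_j:|W_t|=1\},\qquad S_{j+1}=\inf\{t\ge T_j:|W_t|\le2\rho\}.$$
The variables $A_j=\int_{T_j}^{S_{j+1}}\psi(|W_t|)\,dt$ are almost surely positive, and their law does not depend on $v$. Choose $K$ such that $\mathbb P(K\min_{j\le J}A_j<s_0)\le q/8$.

Let $\Omega_0$ be the event on which:

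1. $S_{J+1}<\tau$;
2. $\varepsilon\int_0^\tau|W_t|\,dt\le\delta/4$;
3. $KA_j\ge s_0$ for all $j\le J$;
4. $W_{T_j}=1$ for at least five indices $j\le J$.

The first condition fails with probability at most $2\rho(J+1)\le q/8$. The second fails with probability at most $q/8$, because $\mathbb E\int_0^\tau|W_t|\,dt\le\rho^{-3}$. The fourth fails with probability at most $q/4$, because $\mathbb P(W_{T_j}=1\mid\mathcal F_{S_j})\ge1/3$. Hence $\mathbb P(\Omega_0^c)\le5q/8$.

**The drift.** Put
$$g(x,v)=K\big[\phi(x)\psi(v)-\phi(-x)\psi(-v)\big],\qquad g_0(x,v)=K\phi_0(x)\psi(v),$$
$$g_{n+1}(x,v)=g(x,v)+\sum_{c\in\mathcal C}\rho\,g_n\Big(\frac{x-c}\delta,\frac v\rho\Big). \tag{4.1}$$
Each $g_n$ is smooth and supported in $[-6,6]\times[-2,2]$. The five terms in (4.1) have disjoint supports, so $0\le g_n/v\le K$.

The term $g$ moves the particle towards the next point of $\mathcal C$ in the direction of its velocity. The small copy located there then decides on which side the particle is left. Only the innermost copies, those of $g_0$, favour one side.

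**Lemma 4.1.** *Let $X^n$ solve $\dot X=\varepsilon W+g_n(X,W)$, with $X_0\ge-1/2$ and $|W_0|\le2$. Then $\mathbb P(X^n_\tau\ge1)\ge1-q$ for every $n$.*

*Proof.* Let $n=0$ and work on $\Omega_0$. Since $g_0\ge0$, the solution decreases by at most $\delta/4$ on any subinterval of $[0,\tau]$. On an interval $[T_j,S_{j+1}]$ with $W_{T_j}=1$, it is carried beyond $2$. So $X_\tau^0\ge1$.

Assume the result for $n$, and write $X=X^{n+1}$. We define a walk $(c_j)$, starting from $c_1=-1$ and stopped when it leaves $\mathcal C$. If $c_j\in\mathcal C$, let $Y^j$ solve on $[S_j,T_j]$
$$\dot Y^j=\varepsilon W+\rho\,g_n\big((Y^j-c_j)/\delta,\ W/\rho\big),\qquad Y^j_{S_j}=c_j-\delta/2.$$
Call step $j$ a *failure* if $Y^j_{T_j}<c_j+\delta$. After a failure, set $c_{j+1}=c_j-2$. Otherwise set $c_{j+1}=c_j+2$ if $W_{T_j}=1$, and $c_{j+1}=c_j$ if $W_{T_j}=-1$.

Rescale time by $\rho^2$, position by $\rho^3$ and velocity by $\rho$. The equation of $Y^j$ becomes that of $X^n$, and $T_j$ becomes $\tau$. By induction, each failure has conditional probability at most $q$ given $\mathcal F_{S_j}$. So two or more failures occur among the first $J$ steps with probability at most $J^2q^2/2=q/4$.

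We now work on $\Omega_0$ and assume that there is at most one failure. The walk then stays at or above $-3$, and it reaches $5$ within $J$ steps. We claim that, until it does so and at that step,
$$X_{S_j}\ge c_j-\delta/2. \tag{4.2}$$

On $[0,S_1]$ and on $[T_j,S_{j+1}]$, only the term $g$ of (4.1) acts, and $W$ has a constant sign. If $W>0$, then $X$ is nondecreasing. If $W<0$, then $g(\cdot,W)$ vanishes on $[c-\delta/2,c]$ for each $c\in\mathcal C$. In both cases, a solution that starts the interval at or above some $c\in\mathcal C$ ends it at or above $c-\delta/4$. This proves (4.2) for $j=1$.

Assume (4.2) at step $j$, with $c_j\in\mathcal C$. On $[S_j,T_j]$ the term $g$ vanishes. By condition 2, $Y^j$ stays in $[c_j-7\delta,c_j+7\delta]$, where the other three copies vanish. So $Y^j$ solves the same equation as $X$, and $X\ge Y^j$ on this interval. There are three cases.

- After a failure, $X_{T_j}\ge c_j-7\delta\ge c_j-2$, and $c_j-2\in\mathcal C$. Hence $X_{S_{j+1}}\ge c_j-2-\delta/4$.
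- With no failure and $W_{T_j}=-1$, we have $X_{T_j}\ge c_j+\delta$. Hence $X_{S_{j+1}}\ge c_j-\delta/4$.
- With no failure and $W_{T_j}=1$, we have $X_{T_j}\ge c_j+\delta$, and $\dot X\ge K\phi(X)\psi(W)$ on $[T_j,S_{j+1}]$. Condition 3 gives $X_{S_{j+1}}\ge c_j+2-\delta/2$.

This proves (4.2). Thus $X$ reaches $5-\delta/2$ before $\tau$. Since $g_{n+1}\ge0$ on $\{x\ge4\}$, we get $X_\tau\ge5-\delta\ge1$. The excluded events have total probability at most $7q/8$. ∎

*Proof of Theorem 2.1(c).* The functions $g_n$ converge uniformly to
$$g_\infty(x,v)=\sum_{k\ge0}\ \sum_{y\in\mathcal C_k}\rho^kg\Big(\frac{x-y}{\delta^k},\frac v{\rho^k}\Big),\qquad\mathcal C_k=\Big\{\sum_{i<k}\delta^ie_i:\ e_i\in\mathcal C\Big\}.$$
Set $b=\varepsilon v+g_\infty$. Let $\mu=b/v$ off the axis, $\mu=\varepsilon$ on it, and $\sigma=\mu^{-1/2}$. Then $\varepsilon\le\mu\le\varepsilon+K$. The function $\mu$ is constant outside a compact set. It is smooth outside the Cantor set $\{\sum_{i\ge0}\delta^ie_i:e_i\in\mathcal C\}\times\{0\}$, whose dimension is $\log4/\log(1/\delta)$.

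Generation $k$ of $\mu-\varepsilon$ is supported on a set of area at most $C4^k\rho^{4k}$. There, $|\partial_x\mu|\le C\rho^{-3k}$ and $|\partial_v\mu|\le C\rho^{-k}$. Therefore
$$\|\partial_x\mu\|_p^p+\|\partial_v\mu\|_{3p}^{3p}\le C\sum_k\big(4\rho^{4-3p}\big)^k.$$
For $p<4/3$ and small $\rho$, this is finite and the dimension is as small as we wish.

Since $b$ is continuous and $|b|\le C|v|$, the equation $\dot X=b(X,W)$ has a maximal solution $X^+$ and a minimal solution $X^-$ for each path $W$. They are monotone limits of solutions of Lipschitz equations, so they are adapted and solve (3.1).

Let the starting point lie in $R=[-1/2,1/2]\times[-2,2]$. The paths $X^n$ are equicontinuous on bounded intervals, and each of their limit points solves $\dot X=b(X,W)$. Thus $X^+_\tau\ge\limsup_nX^n_\tau$. Lemma 4.1 and the symmetry of $b$ give
$$\mathbb P(X^+_\tau\ge1)\ge3/4,\qquad\mathbb P(X^-_\tau\le-1)\ge3/4. \tag{4.3}$$

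From an arbitrary starting point, $(X^-,W)$ enters $R$ with positive probability. Indeed, $W$ may stay in $(1/2,1)$ until $X^-$ is positive, and then move within $[-1,1]$ to $(-1,-1/2)$ and stay there until $X^-$ is negative. After the entrance time, $X^-$ continues as the minimal solution, while $X^+$ dominates the maximal solution issued from the entrance point. By (4.3), $X^+\ne X^-$ with positive probability. Since $X^+\ge X^-$, their laws differ. ∎

### 4.2 Coefficients that do not depend on the velocity

We construct coefficients which send $Q_1$ into $Q_{1/2}$ with probability $9/10$. They depend on $v$ only during a set of times of arbitrarily small measure. It is convenient to choose them at random.

A *medium* is a smooth function $a(t,x,v)$ on $\mathbb R^3$ with bounded derivatives. It is $4$-periodic in $x$, satisfies $a\ge\varepsilon$, and equals $\varepsilon$ for $t\notin[0,4]$. A *random medium* depends on finitely many independent parameters. Each parameter is drawn at its own deterministic time in $(0,4)$, and $a(t,\cdot)$ depends only on the parameters drawn up to time $t$.

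A continuous process $Z=(X,V)$, adapted to a filtration $(\mathcal F_t)$, is *admissible* if:

- $dX=V\,dt$, and $V-V_0$ is a martingale with $d\langle V\rangle_t=\kappa_t\,a(t,Z_t)\,dt$ for some progressive $\kappa_t\in[1/2,2]$;
- a parameter drawn at time $t$ is $\mathcal F_t$-measurable and independent of $\mathcal F_{t-}$.

The factor $\kappa$ is needed only for Theorem 2.1(b). Fix
$$\gamma=10^{-4},\qquad M=100,\qquad H=(4M+9)^2.$$

**Definition 4.2.** A random medium is a *compressor* if every admissible process satisfies
$$\mathbb E[\langle V\rangle_4\mid\mathcal F_0]\le H,\qquad\mathbb P(Z_4\in Q_{1/2}\mid\mathcal F_0)\ge\tfrac9{10}\ \text{ on }\{Z_0\in Q_1\}. \tag{4.4}$$

By periodicity, the second bound also holds around each point $(4k,0)$, $k\in\mathbb Z$.

**The construction.** For a large integer $l$, set
$$\rho=2^{-l},\qquad h=\rho^{1/100},\qquad n=\lceil\rho^{-3/2}\rceil,\qquad\Delta=6\rho^2,\qquad\varepsilon=\rho^{30}.$$
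Below, $c$ and $C$ are absolute constants. The symbol $o(1)$ refers to $l\to\infty$, uniformly in the admissible process and in the compressors used.

Let $g$ be smooth and $4$-periodic, with $|g'|\le1$ and $g(x)=x/4$ on $[-3/2,3/2]$. Define the *active* and *protected* sets
$$\mathcal A=\{|v|\le M,\ |v+g(x)|\ge4\gamma\},\qquad\mathcal P=\{|v|\ge M+2\}\cup\{|v+g(x)|\le\gamma\}.$$
The plan is to keep kicking the particle until $v\approx-x/4$. Free flight then brings it close to $x=0$ at time $4$.

We use the following smooth cutoffs, with values in $[0,1]$.

- $\psi$ is supported in $[0,3]$ and equals $1$ on $[1,2]$.
- $\chi$ vanishes on $[-2\gamma,2\gamma]$ and equals $1$ outside $(-3\gamma,3\gamma)$.
- $\chi_1$ equals $1$ on $[-M-1,M+1]$ and vanishes outside $(-M-2,M+2)$.
- $\phi$ is $4\rho^3$-periodic. It equals $1$ within distance $2\rho^7$ of $4\rho^3\mathbb Z$ and vanishes beyond distance $3\rho^7$.

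Our media consist of $n$ independent *rounds*, placed on the intervals $[j\Delta,(j+1)\Delta]$, $1\le j\le n$. They equal $\varepsilon$ at all other times. There are two kinds of rounds. In describing them, we count time from the start of the round.

A *basic round* is given by
$$a=\varepsilon+h\rho^{-2}\,\psi\big(t/(2\rho^2)\big)\,\chi(v+g(x))\,\chi_1(v).$$

A *composite round* is built from a given compressor. At its start, draw $(u,y)$ uniformly in $[-M-1,M+1]\times[0,4\rho^3]$. Let $r_i=2^{-i}\rho$, $t_0=0$ and $t_{i+1}=t_i+4r_i^2$. For $0\le i<3l$, take independent copies $a^{(i)}$ of the compressor and set
$$a=a^{(i)}\Big(\frac{t-t_i}{r_i^2},\frac{x-y-ut}{r_i^3},\frac{v-u}{r_i}\Big),\qquad t\in[t_i,t_{i+1}]. \tag{4.5}$$
At time $\bar t=t_{3l}\le\frac{16}3\rho^2$, draw $S$ uniformly in $[\bar t,\bar t+\rho^3]$. End the round with the *pulse*
$$a=\varepsilon+h\rho^{-8}\,\psi\big((t-S)/\rho^8\big)\,\phi(x-y-ut)\,\chi(u+g(x)),\qquad t\in[\bar t,\Delta]. \tag{4.6}$$
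The pulse does not depend on $v$. It nevertheless selects velocities close to $u$, because the compressors focus those particles on the narrow support of $\phi$.

**Lemma 4.3.** *Consider a round of either kind. Let $q$ and $q'$ be the expectations of $\int d\langle V\rangle$ and $\int\mathbf 1_{\mathcal P}(Z)\,d\langle V\rangle$ over the round, conditionally on the strict past of its starting time. Let $z=(x,v)$ be the state at that time. For large $l$,*
$$q\ge c\rho^{1.47}\ \text{ if }z\in\mathcal A,\qquad\qquad q'\le Chq+C\rho^2.$$

*Proof.* Consider a basic round. Since $a=\varepsilon$ on $\mathcal P$, we have $q'\le2\varepsilon\Delta$. The bracket grows by at most $Ch$ during the round. So if $z\in\mathcal A$, then with probability $1-o(1)$ the two spatial cutoffs equal $1$ throughout, and $q\ge ch$.

Now consider a composite round, and write $\xi_t=X_t-y-ut$. On each interval $[t_i,t_{i+1}]$, the rescaled process is admissible for $a^{(i)}$. After $\bar t$, the bracket grows by at most $7h$. Until the second term of (4.6) first acts along the path, it grows by at most $2\varepsilon\Delta$. Hence, outside an event $N$ of conditional probability at most $\rho^2$,
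$$|V_t-V_{\bar t}|\le\rho^{10}\quad\text{from time }\bar t\text{ until the pulse first acts.} \tag{4.7}$$

*Lower bound.* Let $z\in\mathcal A$. With probability at least $c\rho$ we have $|v-u|\le\rho$ and $\operatorname{dist}(\xi_0,4\rho^3\mathbb Z)\le\rho^3$. Given this, apply (4.4) $3l$ times, and note that $r_{3l}=\rho^4$. With probability at least $(9/10)^{3l}\ge\rho^{0.46}$, the position $\xi_{\bar t}$ is within $\rho^{12}$ of the same lattice point, and $|V_{\bar t}-u|\le\rho^4$.

Then, with conditional probability $1-o(1)$, (4.7) holds and $|V-u|\le1$ during the pulse. In that case $\xi$ stays within $\rho^{12}+\rho^7+\rho^{13}+3\rho^8\le2\rho^7$ of the lattice point until the pulse ends, so $\phi(\xi)=1$. Moreover $|X-x|=o(1)$ and $|u-v|\le\rho$, so $\chi(u+g(X))=1$. The bracket thus grows by at least $h/2$. This gives $q\ge c\rho\cdot\rho^{0.46}h=c\rho^{1.47}$.

*Upper bound.* By (4.4), the intervals (4.5) contribute at most $H\sum_ir_i^2\le2H\rho^2$ to $q'$. The constant $\varepsilon$ in (4.6) contributes at most $2\varepsilon\Delta$. Let $D\le6h$ be the contribution of the second term of (4.6) to $\int\mathbf 1_{\mathcal P}(Z)\,d\langle V\rangle$. We condition on $\mathcal F_{\bar t-}$, set $w=V_{\bar t}-u$, and distinguish three cases.

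*(i) $|w|<\gamma/2$.* If the pulse acts at a point of $\mathcal P$, then $|V-u|\ge\gamma$ there. So $D=0$ unless $V$ moves by $\gamma/2$ after $\bar t$. By Doob's inequality, the conditional mean of $D$ is at most $Ch$ times the conditional mean of $\langle V\rangle_\Delta-\langle V\rangle_{\bar t}$.

*(ii) $\gamma/2\le|w|\le\rho^{-3}$.* The point $\xi_{\bar t}+w(S-\bar t)$ is uniform on an interval of length $|w|\rho^3\ge\gamma\rho^3/2$. It lies within $5\rho^5$ of $4\rho^3\mathbb Z$ with probability at most $C\rho^2$. Suppose that it does not, and that $N$ does not occur. By (4.7), $\xi$ would have to reach the support of $\phi$ while remaining within $3|w|\rho^8+\rho^{12}\le4\rho^5$ of that point, which is impossible. So the pulse never acts, and $D$ has conditional mean at most $C\rho^2$.

*(iii) $|w|>\rho^{-3}$.* Outside an event of probability at most $C/w^2\le\rho^2$, we have $|V-V_{\bar t}|\le|w|/2$ on $[\bar t,\Delta]$. Then $\xi$ is monotone, with speed comparable to $|w|$. During the pulse, the time it spends in the support of $\phi$ is at most
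$$C\big(1+|w|\rho^5\big)\rho^7/|w|\le C\rho^{10}.$$
Hence $D\le C\rho^{-8}\rho^{10}=C\rho^2$ outside that event.

The three cases together give the bound on $q'$. ∎

**Lemma 4.4.** *There is an $l$ for which the medium made of basic rounds is a compressor, and the medium made of composite rounds is a compressor whenever it is built from one.*

*Proof.* All expectations are conditional on $\mathcal F_0$. Put
$$I=\mathbb E\langle V\rangle_4<\infty,\qquad I'=\mathbb E\int_0^4\mathbf 1_{\mathcal P}(Z)\,d\langle V\rangle.$$
Lemma 4.3 gives $I'\le ChI+Cn\rho^2+8\varepsilon=o(1)(1+I)$. By Tanaka's formula, the mean local time of $V$ at any level is at most $\sqrt I$. The occupation formula then gives $I-I'\le2(M+2)\sqrt I$. For large $l$ we obtain $I/2\le1+2(M+2)\sqrt I$, whence
$$I\le H,\qquad I'=o(1).$$

Let $Z_0=(x,v)\in Q_1$ and $t_*=(n+1)\Delta=o(1)$. Set
$$\zeta=t_*\wedge\inf\{t:|X_t-x|\ge\gamma\},\qquad Y_t=V_t+x/4.$$
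Since $\mathbb E\sup_{t\le4}|V_t|\le1+2\sqrt H$, we have $\mathbb P(\zeta<t_*)=o(1)$. Up to time $\zeta$ we have $|Y-(V+g(X))|\le\gamma/4$, so $|Y|\le\gamma/2$ implies $Z\in\mathcal P$.

Let $F(y)=|y|$ for $|y|\ge\gamma/2$, and $F(y)=y^2/\gamma+\gamma/4$ otherwise. Then $|y|\le F(y)\le|y|+\gamma/4$. By Itô's formula, $F(Y_{t\wedge\zeta})$ is the sum of a martingale and an increasing process of mean at most $I'/\gamma=o(1)$.

Let $\vartheta$ be the first of the times $\Delta,2\Delta,\dots,n\Delta$ at which $Z\notin\mathcal A$, with $\vartheta=\infty$ if there is none. By Lemma 4.3,
$$H\ge cn\rho^{1.47}\,\mathbb P(\vartheta=\infty),$$
so $\mathbb P(\vartheta=\infty)=o(1)$. On $\{\vartheta\le\zeta\}$, either $|V_\vartheta|>M$ or $|Y_\vartheta|\le5\gamma$. Optional stopping for $F(Y)$ and Markov's inequality give
$$\mathbb P\big(\vartheta\le\zeta,\ |V_\vartheta|>M\big)\le\frac{2}{M-1}+o(1),$$
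$$\mathbb P\big(\vartheta\le\zeta,\ |Y_\vartheta|\le5\gamma,\ |Y_\zeta|>\tfrac1{100}\big)\le600\gamma+o(1).$$
Hence, for large $l$, with probability at least $0.91$,
$$|X_{t_*}-x|\le\gamma,\qquad|V_{t_*}+x/4|\le1/100.$$
After $t_*$ the medium equals $\varepsilon$, so $V$ is constant up to an error tending to $0$ in probability. With probability at least $0.9$, we conclude that
$$|V_4|\le\tfrac14+\tfrac1{100}+o(1)\le\tfrac12,\qquad|X_4|\le\gamma+\tfrac4{100}+o(1)\le\tfrac18.\qquad∎$$

**The limit coefficient.** Fix such an $l$. Let $a_0$ be the medium made of basic rounds, and let $a_{m+1}$ be made of composite rounds built from $a_m$. By Lemma 4.4, every $a_m$ is a compressor, and all take values in $[\varepsilon,1+\rho^{-8}]$. We realize them together by indexing the parameters by the tree of nested copies.

The rescaled copies of $a_0$ inside $a_m$ occupy a deterministic closed set of times $E_m$. These sets decrease, and $|E_m|\le4(2n\rho^2)^m\to0$. Outside $E_m$, all the $a_{m'}$ with $m'\ge m$ coincide and do not depend on $v$.

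Let $\hat a_m(t,x)$ be obtained from $a_m$ by replacing the copies of $a_0$ with the constant $\varepsilon$. Put $\mathcal T=\bigcap_mE_m$. Every time outside $\mathcal T$ has a neighbourhood on which $a_m$ and $\hat a_m$ are eventually equal to one and the same smooth function $a(t,x)$. Set $a=\varepsilon$ on $\mathcal T$.

*Proof of Theorem 2.1(a).* Let $Z_0$ be uniform on $Q_1$. For a given realization of the parameters, let $P_m$ and $\hat P_m$ be the laws of the solutions of (1.1) with $\sigma^2=a_m$ and $\sigma^2=\hat a_m$.

By (4.4), the average of $P_m(Z_4\in Q_{1/2})$ over the parameters is at least $9/10$. By Fatou's lemma, we can fix a realization and a subsequence along which $P_m(Z_4\in Q_{1/2})\ge1/2$.

On the other hand, $\hat a_m$ is smooth and independent of $v$. By the maximum principle for (1.2), the density of $Z_4$ under $\hat P_m$ is at most $1/|Q_1|$.

Both sequences of laws are tight. Let $P$ and $\hat P$ be limit points along the chosen subsequence. Since $|\mathcal T|=0$, both solve the martingale problem for $\sigma^2=a$, with the same initial law. But
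$$P(Z_4\in Q_{1/2})\ge\frac12,\qquad\hat P(Z_4\in Q_{1/2})\le\frac{|Q_{1/2}|}{|Q_1|}=\frac1{16}.$$
Conditioning on $Z_0$ gives two different solutions from each point of a set of positive measure. ∎

In particular, (1.2) has two different probability solutions with the same bounded initial density. One of them violates the maximum principle.

*Proof of Theorem 2.1(b).* We use the second coordinate of the position as time. Write $X=(X_1,X_2)$ and $V=(V_1,V_2)$. Let $\mathcal V$ be the open disc of radius $1/10$ centred at $(0,1)$, and let $w\in C_c^\infty(\mathbb R^2)$ equal $v_1/v_2$ on $\mathcal V$. For small $r>0$, set
$$\sigma_m^2(x,v)=a_m\big(x_2/r^2,\ x_1/r^3,\ w(v)/r\big).$$
Define $\hat\sigma_m(x)$ and $\sigma(x)$ in the same way from $\hat a_m$ and $a$. We start from $X_2=0$, with $(X_1,w(V))$ uniform on $Q_r$, and $V_2$ independent and uniform on $[0.95,1.05]$.

While $V\in\mathcal V$, we can use $s=X_2$ as a clock. Itô's formula gives, for $w=w(V)$,
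$$dX_1=w\,ds,\qquad dw=dN+\frac{w}{V_2^3}\,\sigma_m^2\,ds,\qquad d\langle N\rangle=\frac{1+w^2}{V_2^3}\,\sigma_m^2\,ds,$$
where $N$ is a martingale. The factor $\kappa=(1+w^2)/V_2^3$ lies in $[1/2,2]$. If $V$ leaves $\mathcal V$, we continue $(X_1,w)$ with $\kappa=1$, no drift and an independent noise.

Remove the bounded drift on $0\le s\le4r^2$ by Girsanov's theorem. The density is a continuous martingale, so each parameter remains independent of the strict past. It tends to $1$ in $L^1$ as $r\to0$, uniformly in $m$. Under the new measure, the rescaled pair $(X_1/r^3,w/r)$ is admissible for $a_m$ in the time $s/r^2$.

Let $G$ be the event that $X_2$ reaches $4r^2$, that $|V-(0,1)|\le0.09$ until then, and that $(X_1,w(V))\in Q_{r/2}$ at that moment. The condition on $V$ holds with probability tending to $1$ as $r\to0$, uniformly in $m$. So, for a fixed small $r$, the averaged probability of $G$ is at least $0.8$ for every $m$. As before, we fix a realization and a subsequence along which $P_m(G)\ge1/2$.

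Define $G'\supset G$ in the same way, with the condition $V\in\mathcal V$ and the interior of $Q_{0.51r}$. For the coefficient $\hat\sigma_m$, the process $(X_1,V)$ in the clock $s$, killed when $V$ leaves $\mathcal V$, has generator
$$v_2^{-1}\big(v_1\partial_{x_1}+\tfrac12\hat\sigma_m^2\Delta_v\big).$$
Since $\hat\sigma_m$ does not depend on $v$, its adjoint with respect to $v_2\,dx_1\,dv=v_2^2\,dx_1\,dw\,dv_2$ annihilates constants. By the maximum principle, the density with respect to this measure never exceeds its initial supremum. Therefore
$$\hat P_m(G')\le\frac{1.1^2\cdot0.2\cdot|Q_{0.51r}|}{0.95^2\cdot0.1\cdot|Q_r|}<\frac14.$$

Among continuous paths with $\dot X=V$ and $X_2(0)=0$, the event $G$ is closed and $G'$ is open. Hence limit points along the subsequence satisfy $P(G)\ge1/2$ and $\hat P(G)\le1/4$.

Under either limit, $V_2$ is a martingale whose bracket has density at least $\varepsilon$. So $\dot X_2=V_2\ne0$ for almost every time, and $X_2$ spends no time in the null set $r^2\mathcal T$. Outside this set, the coefficients are eventually equal to $\sigma$, locally. Both limits thus solve the martingale problem for $\sigma(x)$. We conclude by conditioning on the starting point. ∎

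## 5. Smoothing properties of the PDE

We now prove Theorem 3.1, and return to the notation of Section 3. Constants depend only on $\Lambda$ unless stated otherwise. Let $\tau_s=\inf\{t:|W_t|=s\}$, and write $\tau=\tau_{1/2}$.

### 5.1 The frozen system

Let $\alpha,\beta$ be as in (H2). The function $G(x)=\int_0^xdy/\alpha(y)$ is bi-Lipschitz. The system with coefficient $\alpha(x)\beta(v)$ has the explicit solution
$$G(\bar X_t)=G(x)+\int_0^tW_s\,\beta(W_s)\,ds. \tag{5.1}$$

**Lemma 5.1.** *Let $|\Psi(x,\pm\frac12)|\le3(1+|x|)$, and put $\bar U(z)=\mathbb E_z\Psi(\bar X_\tau,W_\tau)$. For each $\theta\le1/4$, there is an affine function $\ell'$ with $|\bar U(x,v)-\ell'(v)|\le C_1\theta^3$ on $Q_\theta$.*

*Proof.* The function $\tilde U(y,v)=\bar U(G^{-1}(y),v)$ is bounded by $C(1+|y|)$. It is a solution with zero source in $|v|<1/2$, for the coefficient $\beta(v)$. So are its translates in $y$.

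Apply (K3) near $v=\pm1/4$ to $\tilde U$, and then to its normalized increments in $y$. Each application gains $\nu$ in Hölder regularity in $y$, and finitely many steps give a Lipschitz bound [CC, Lemma 5.6]:
$$|\tilde U(y,\pm\tfrac14)-\tilde U(y',\pm\tfrac14)|\le C(1+|y|+|y'|)\,|y-y'|.$$
Stopping (5.1) at $\tau_{1/4}$ extends this bound to all $|v|\le1/4$. Since $G$ is bi-Lipschitz, it also holds for $\bar U$.

For $z\in Q_\theta$, we have $\bar U(z)=\mathbb E_z\bar U(\bar X_{\tau_\theta},W_{\tau_\theta})$ and $|\bar X_{\tau_\theta}|\le C(\theta^3+\theta\tau_\theta)$. Replacing $\bar X_{\tau_\theta}$ by $0$ therefore costs at most $C\theta^3$. The remaining term $\mathbb E_z\bar U(0,W_{\tau_\theta})$ is affine in $v$. ∎

**Lemma 5.2.** *For each $\eta>0$ there are $L\ge1$ and $\eta_0>0$ with the following property. If $\operatorname{osc}_\mu(0,L)\le\eta_0$, then one can choose $\alpha,\beta$ so that every solution of (3.1) started in $Q_{1/4}$ satisfies $\mathbb E|X_\tau-\bar X_\tau|\le\eta$.*

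*Proof.* We first record an occupation bound. Let $A\subset\mathbb R\times[-1,1]$ be Borel. The mean time spent by $W$ in $[-2\kappa,2\kappa]$ before $T$ is at most $C\kappa\sqrt T$. The other visits to $A$ are covered by intervals which begin when $2\kappa\le|W|\le1$ and end when $|W|\in\{\kappa,2\}$. The mean number of such intervals starting before $T$ is bounded in terms of $\kappa$ and $T$. By (K2),
$$\mathbb E\int_0^T\mathbf 1_A(Z_t)\,dt\le C\kappa\sqrt T+C_{\kappa,T}|A|^{1/2}. \tag{5.2}$$

Choose $\alpha,\beta$ with $\int_{Q_L}|\mu-\alpha\beta|\le2\eta_0L^4$. The change of variables formula gives
$$G(X_\tau)-G(\bar X_\tau)=\int_0^\tau W_t\,\frac{(\mu-\alpha\beta)(Z_t)}{\alpha(X_t)}\,dt.$$
If $L^3\ge1+\Lambda T$, then $Z$ stays in $Q_L$ up to time $\tau\wedge T$. For $\eta_1>0$, let
$$A=Q_L\cap\{|v|\le1\}\cap\{|\mu-\alpha\beta|>\eta_1\},$$
so that $|A|\le2\eta_0L^4/\eta_1$. Then
$$\mathbb E|X_\tau-\bar X_\tau|\le C\Big(\mathbb E(\tau-T)_++\eta_1T+\mathbb E\int_0^T\mathbf 1_A(Z_t)\,dt\Big).$$
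Use (5.2), and choose $T$, $L$, $\eta_1$, $\kappa$ and $\eta_0$ in this order. ∎

### 5.2 Estimation of the solution

*Proof of Theorem 3.1.* Fix $\theta\le1/4$ with $2C_1\theta\le1$. We show that, for suitable $L$ and $\eta_0$,
$$\omega(\theta r)\le\theta^2\omega(r)+\theta^{-1}r^2\|h\|_\infty,\qquad r\in[r_1,r_0]. \tag{5.3}$$

Fix $x_0$, take $\ell$ from (3.4), and put
$$N=\omega(r)+\theta^{-3}r^2\|h\|_\infty,\qquad U(x,v)=\frac{u(x_0+r^3x,rv)-\ell(rv)}N.$$
If $N=0$, there is nothing to prove. Otherwise $U$ satisfies (3.2) in the strip $|v|\le1$, for the rescaled coefficient and with a source bounded by $\theta^3$. Moreover $|U|\le3(1+|x|)$ in this strip. By (K3),
$$|U(x,\pm\tfrac12)-U(x',\pm\tfrac12)|\le C(1+|x|+|x'|)\,|x-x'|^\nu.$$

The rescaled coefficient has oscillation at most $\eta_0$ on $Q_L$. Take $\alpha,\beta$ from Lemma 5.2, and let $\bar U(z)=\mathbb E_zU(\bar X_\tau,W_\tau)$. The variables $X_\tau$ and $\bar X_\tau$ have bounded second moments, and $2\nu<1$. For $z\in Q_\theta$, the Cauchy–Schwarz and Jensen inequalities give
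$$|U(z)-\bar U(z)|\le\mathbb E_z|U(X_\tau,W_\tau)-U(\bar X_\tau,W_\tau)|+\theta^3\,\mathbb E_z\tau\le C\eta^\nu+\theta^3/4.$$
Choose $\eta$ with $C\eta^\nu\le\theta^2/4$. This fixes $L$ and $\eta_0$. By Lemma 5.1,
$$|U-\ell'|\le C_1\theta^3+\theta^2/4+\theta^3/4\le\theta^2\quad\text{on }Q_\theta.$$
Scaling back and taking the supremum over $x_0$ proves (5.3).

As long as $\theta^{k-1}r_0\ge r_1$, iteration gives
$$\omega(\theta^kr_0)\le\theta^{2k}\big(\omega(r_0)+k\,\theta^{-3}r_0^2\|h\|_\infty\big)\le C\theta^{3k/2},$$
where we used $\omega(r_0)\le\|f\|_\infty/\lambda$. The theorem follows because $\omega$ is nondecreasing. ∎
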